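\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[sort&compress,numbers]{natbib}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}
\def\Sag{{\mathcal S}}
\def\Eag{{\mathcal E}}
\def\Kag{{\mathcal K}}
\def\Nag{{\mathcal N}}
\def\Dag{{\mathcal D}}
\def\ombol{\mathring{\omega}}
\def\Rbol{\mathring{R}}
\def\nablabol{\mathring{\nabla}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\bf Uniqueness of Teleparallel Renormalization\\ under Optimal Fall-off Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the Euclidean teleparallel action depends on the flat spin connection that renormalizes it. Kr\v{s}\v{s}\'ak and Stano have argued, from radial boosts of the Schwarzschild solution, that an $\mathcal{O}(r^{-2})$ fall-off of the torsion makes the action unique. We prove a general uniqueness theorem under a weaker condition, which in four-dimensional black hole spacetimes holds whenever the torsion is $o(r^{-3/2})$ or, for real connections, square integrable. The theorem needs neither symmetries nor field equations, holds in any dimension, and allows rotation, NUT charge and arbitrary holonomy. It extends to complex and non-metric flat connections, and the common value agrees with background subtraction. For real tetrads with square-integrable torsion we also prove uniqueness on every complete vacuum solution, with no asymptotic model. The fall-off is optimal: at the rate $r^{-3/2}$ the Schwarzschild action shifts by an explicit indefinite quadratic form and takes every real value. Finally, we show that the bulk action is not unique, because of unavoidable singularities of the frame. On the Euclidean Kerr solution, the least area of the singular set of an admissible real connection is exactly the horizon area.
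\end{abstract}

\section{Introduction}
At leading semiclassical order, the thermodynamics of a black hole is encoded in the value of its Euclidean action \cite{GH}. This value is not given by the Einstein--Hilbert term alone. A boundary term has to be included \cite{York,GH}, and since it grows with the size of the boundary, one must subtract either the same term for a reference background \cite{GH,HH} or a counterterm built from the boundary metric \cite{EJM,Mann,MM}.

In teleparallel gravity \cite{AP} the subtraction is supplied by the geometry. The theory contains a flat spin connection, which enters the action through a surface term and can be chosen to cancel the divergence \cite{KP,K17}. The field equations leave this connection free. The method is therefore predictive only if the action is the same for all connections in some natural class. For the Schwarzschild solution alone, the literature contains the Gibbons--Hawking value \cite{OW,KPZ}, twice that value \cite{KP}, and three times that value \cite{FGV}.

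These results were recently organized by Kr\v{s}\v{s}\'ak and Stano \cite{KS}. They distinguished the bulk action from the quasilocal one, and showed that the latter has the Gibbons--Hawking value in both the proper diagonal frame and the canonical frame of \cite{BHK}. They then examined radial Euclidean boosts with rapidity $\alpha\sim r^{-p}$, found a finite shift of the action at $p=1/2$, and proposed to remove it by demanding that the torsion be $\mathcal{O}(r^{-2})$. Their calculation concerns one metric and transformations specified by one function of $r$. A general local rotation contains six functions of four coordinates, and two flat connections need not be related by a local rotation at all.

The aim of this paper is to settle the uniqueness question in general. Our main result, Theorem~\ref{thmmain}, is the estimate
\begin{equation}\label{introest}
|\Sag_r(\omega')-\Sag_r(\omega)|\le C\,r\oint_{B_r}\left(|K|^2+|K'|^2\right)
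\end{equation}
for the actions of two flat connections with contortions $K$ and $K'$, evaluated with a boundary $B_r$ of radius $r$. The boundary term is linear in the contortion, but its ambiguity is only quadratic. For a four-dimensional black hole the ambiguity thus disappears once the torsion is $o(r^{-3/2})$. We show that this condition cannot be weakened (Theorem~\ref{thmsharp}), and that on vacuum solutions the assumptions about the asymptotic region can be dropped altogether if the holonomy is trivial (Theorem~\ref{thmvac}).

We then turn to the bulk action. For the Schwarzschild solution it is known to differ from the quasilocal action by a flux through the horizon \cite{Stano,KPZ}, which was attributed in \cite{KS} to the black hole interior. Earlier, Epp \cite{Epp} had traced such a term to the multivaluedness of the frame at the bifurcation sphere. He suggested, without proof, that a singularity of this kind is unavoidable for frames adapted to the boundary. We prove that it is forced by the fall-off of the torsion, and that for the Kerr family its least possible area is the area of the horizon (Theorem~\ref{thmarea}). Its contribution to the bulk action, however, can be changed continuously without touching the asymptotic region.

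Let us mention the other work closest to ours. Transformations that become rigid at infinity were studied for the Einstein action in \cite{Faddeev} and for tetrad charges in \cite{OR}. Our threshold is the analogue of the one for the ADM mass \cite{DS,Bartnik,Chrusciel}, and we borrow from that subject the observation that the linear part of an ambiguity is the divergence of a two-form \cite{Bartnik,Michel}. Masses of ends fibred by circles of bounded length were studied in \cite{Minerbe,KW}, where invariance is proved by comparing asymptotic models under pointwise decay of the metric and its derivatives. That setting excludes the Kerr instanton, for which masses have been studied under toric symmetry \cite{KL,AKK}. Coframes with integral decay were recently used for the three-dimensional positive mass theorem \cite{LeFloch}. The new feature of \eqref{introest} is that it compares arbitrary flat connections, which need not come from an asymptotic model or have the same holonomy, using only the $L^2$ norm of the contortion on one hypersurface.

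\textit{Notation:} We work in Euclidean signature in $D\ge3$ dimensions, with $\kappa=8\pi$. A circle marks Levi-Civita quantities. Latin indices refer to an orthonormal frame and Greek indices to coordinates. The norm $|\cdot|$ is the square root of the sum of the squared moduli of the orthonormal components. Integrals include the Riemannian measure, and $C$ denotes positive constants independent of the radius.

\section{Teleparallel Geometry and the Euclidean Action}
Let $(\Eag,g)$ be a smooth Riemannian manifold. A tetrad and a spin connection, taken up to simultaneous local rotations, define a covariant derivative $\nabla$ on $T\Eag$. We write
\begin{equation}
\omega^a{}_{b\mu}=\ombol^a{}_{b\mu}+K^a{}_{b\mu},
\end{equation}
and regard $K_\mu$ as a matrix. A teleparallel connection is flat. It is then of pure-gauge form locally, but it may have holonomy around a non-contractible loop such as the thermal circle. Our connections need only be defined outside a compact set.

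We call $\omega$ a \textit{real metric} connection if $K_\mu$ is real and antisymmetric. In that case $K$ is the contortion, the torsion is $T^a{}_{\mu\nu}=K^a{}_{\nu\mu}-K^a{}_{\mu\nu}$, and the norms of these two tensors bound each other up to numerical factors. Unless stated otherwise, we allow $K_\mu$ to be any complex matrix. This includes the complex frames of \cite{KS} and the non-metric connections of symmetric and general teleparallel gravity \cite{BHK,BK}.

Flatness means $\Rbol^a{}_{b\mu\nu}+2\nablabol_{[\mu}K^a{}_{|b|\nu]}+[K_\mu,K_\nu]^a{}_b=0$. Contracting twice gives
\begin{equation}\label{identity}
-\Rbol=T+2\nablabol_aT^a,\qquad
T^a=K^{[ab]}{}_b,\qquad
T=K^a{}_{ca}K^{cb}{}_b-K^a{}_{cb}K^{cb}{}_a .
\end{equation}
For a metric connection, $T^a$ and $T$ are the vectorial torsion and the torsion scalar. For a compact region $\Eag_r$ with boundary $B_r$ and outward unit normal $n$, we consider the action
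\begin{equation}\label{action}
\Sag_r(\omega)=-\frac{1}{2\kappa}\int_{\Eag_r}\Rbol-\frac1\kappa\oint_{B_r}n_aT^a .
\end{equation}
In vacuum this is the \textit{quasilocal action} of \cite{KS}. If $\omega$ is smooth on all of $\Eag_r$, then by \eqref{identity} it equals the \textit{bulk action} $\frac1{2\kappa}\int_{\Eag_r}T$. For a metric connection we also have
\begin{equation}\label{counter}
n_aT^a=\Kag-\Kag_\omega,\qquad \Kag_\omega=\gamma^\nu_\mu\nabla_\nu n^\mu,
\end{equation}
where $\gamma$ is the induced metric and $\Kag$ the trace of the extrinsic curvature. Thus $\Kag_\omega$ is the counterterm.

We need very little information about the asymptotic region. We assume that outside a compact set $\Eag$ is a product $[r_0,\infty)\times\Nag$, where $\Nag$ is a closed manifold with a fixed metric $\gamma_\Nag$, and that the metrics $\gamma_r$ on $B_r=\{r\}\times\Nag$ satisfy
\begin{equation}\label{end}
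\gamma_r\le Cr^2\gamma_\Nag,\qquad
C^{-1}r^{m-1}\le\frac{\sqrt{\gamma_r}}{\sqrt{\gamma_\Nag}}\le Cr^{m-1},\qquad
|dr|+|\partial_r|\le C,
\end{equation}
for some $m>2$. The exponent $m$ counts the large dimensions. Asymptotically locally Euclidean spaces have $m=D$, ends modelled on $\mathbb{R}^m$ times a compact manifold have exponent $m$, and the Schwarzschild, Kerr, Taub--NUT and Taub--bolt solutions have $m=3$.

We call a flat connection \textit{admissible} if
\begin{equation}\label{adm}
\lim_{R\to\infty}\int_{R<r<2R}|K|^2=0
\end{equation}
and
\begin{equation}\label{tame}
\int_{r_0}^\infty\sup_{B_r}|K_r+K_r^\dagger|\,dr<\infty .
\end{equation}
Condition \eqref{tame} is empty for real metric connections, so these are admissible whenever their torsion is square integrable near infinity. Any flat connection with $|K|=o(r^{-m/2})$ satisfies both conditions. The \textit{renormalized action} is
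\begin{equation}\label{ren}
\Sag(\omega)=\lim_{R\to\infty}\frac1R\int_R^{2R}\Sag_r(\omega)\,dr ,
\end{equation}
which is the ordinary limit of $\Sag_r$ whenever the latter exists. The ordinary limit does exist if $K$ is square integrable near infinity, because \eqref{identity} gives
\begin{equation}\label{conv}
\Sag_{r_2}(\omega)-\Sag_{r_1}(\omega)=\frac1{2\kappa}\int_{r_1<r<r_2}T,\qquad |T|\le C|K|^2 .
\end{equation}
For the same reason, it is then independent of the shape of the boundaries.

\section{Euclidean Actions for Rotating and NUT-Charged Solutions\label{secex}}
Before comparing admissible connections, we show that they exist in the cases of interest and evaluate the action for one of them.

\subsection{Proper Frame}
Suppose that the end carries a model metric $\bar g$ and a real flat $\bar g$-metric connection $\bar\nabla$, whose torsion $\bar T$ has no vectorial part. Suppose also that $p=g-\bar g$ satisfies
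\begin{equation}\label{model}
|p|+r|\bar\nabla p|+r|\bar T|=\mathcal{O}(r^{-q}),\qquad q>\frac{m-2}{2}.
\end{equation}
Let $s$ be the positive $\bar g$-symmetric endomorphism with $g(X,Y)=\bar g(sX,sY)$, and put
\begin{equation}\label{proper}
\tilde\nabla=s^{-1}\circ\bar\nabla\circ s .
\end{equation}
This is a real flat $g$-metric connection, which we call the \textit{proper connection} $\tilde\omega$. It pairs the tetrad $h^a=s^a{}_b\bar h^b$ with the spin connection of the reference tetrad $\bar h^a$, as in \cite{KP}. Its torsion is
\begin{equation}
\tilde T(X,Y)=\bar T(X,Y)+s^{-1}\left[(\bar\nabla_Xs)Y-(\bar\nabla_Ys)X\right],
\end{equation}
which is $\mathcal{O}(r^{-1-q})$ and hence square integrable. Using $s=1+p/2+\mathcal{O}(p^2)$ and taking the trace, we obtain
\begin{equation}\label{adm-type}
-\frac1\kappa\oint_{B_r}n_a\tilde T^a=\frac1{2\kappa}\oint_{B_r}n^\mu\left(\bar\nabla^\nu p_{\mu\nu}-\bar\nabla_\mu p^\nu{}_\nu\right)+\mathcal{O}(r^{m-2-2q}).
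\end{equation}
The error tends to zero, and what remains is the usual ADM-type integral, taken in $D$ dimensions.

\subsection{Kerr Black Hole}
The real Euclidean Kerr metric with $M>0$ has the tetrad
\begin{equation}\label{kerr}
\begin{aligned}
h^{\hat0}&=\sqrt{\Delta/\Sigma}\,(d\tau+a\sin^2\theta\,d\phi), & h^{\hat1}&=\sqrt{\Sigma/\Delta}\,dr,\\
h^{\hat2}&=\sqrt\Sigma\,d\theta, & h^{\hat3}&=\frac{\sin\theta}{\sqrt\Sigma}\left(\Delta_0\,d\phi-a\,d\tau\right),
\end{aligned}
\end{equation}
where $\Sigma=r^2-a^2\cos^2\theta$, $\Delta_0=r^2-a^2$ and $\Delta=\Delta_0-2Mr$. The roots of $\Delta$ are $r_\pm=M\pm\sqrt{M^2+a^2}$. The metric is smooth on $\mathbb{R}^2\times S^2$, with $r\ge r_+$, if $\tau$ has period $\beta$ at fixed $\tilde\phi=\phi-\Omega\tau$, where
\begin{equation}\label{period}
\Omega=\frac{a}{r_+^2-a^2},\qquad \beta=\frac{2\pi(r_+^2-a^2)}{\sqrt{M^2+a^2}},\qquad \beta\Omega=\frac{2\pi a}{\sqrt{M^2+a^2}} .
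\end{equation}
In the coordinates $(\tau,\theta,\tilde\phi)$ on $\Nag=S^1\times S^2$ we have $\sqrt{\gamma_r}=\sqrt{\Delta\Sigma}\sin\theta$, and \eqref{end} holds with $m=3$.

Setting $M=0$ in \eqref{kerr}, with the identifications unchanged, gives a flat metric $\bar g$, and we take $\bar\nabla$ to be its Levi-Civita connection. Then $s=\mathrm{diag}(f,f^{-1},1,1)$ with $f^2=\Delta/\Delta_0$. The forms $\bar h^{\hat0}$ and $\bar h^{\hat1}$ are smooth across the axis and have derivatives $\mathcal{O}(1/r)$. Hence $\tilde\omega$ is smooth for $r>r_+$, and \eqref{model} holds with $q=1$. The holonomy of $\tilde\omega$ around the thermal circle is a rotation by the angle $\beta\Omega$.

The extrinsic curvature of $B_r$ in the metric $\bar g$ satisfies
\begin{equation}
\bar\Kag_{\hat0\hat0}=\sqrt{\frac{\Delta_0}{\Sigma}}\left(\frac r{\Delta_0}-\frac r\Sigma\right),\qquad
\bar\Kag_{\hat2\hat2}+\bar\Kag_{\hat3\hat3}=\sqrt{\frac{\Delta_0}{\Sigma}}\,\frac{2r}{\Sigma},
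\end{equation}
and the counterterm is $\Kag_{\tilde\omega}=f^{-1}\bar\Kag_{\hat0\hat0}+\bar\Kag_{\hat2\hat2}+\bar\Kag_{\hat3\hat3}$. Since $\sqrt{\gamma_r}\,\Kag=(r-M+r\Delta/\Sigma)\sin\theta$, equation \eqref{counter} gives
\begin{equation}\label{kerraction}
\sqrt{\gamma_r}\,n_a\tilde T^a=\left[-M+\frac{r\Delta_0}{\Sigma}(1-f)^2\right]\sin\theta,
\qquad \Sag(\tilde\omega)=\frac{\beta M}{2}.
\end{equation}
This is the value of Gibbons and Hawking \cite{GH}. For $a=0$, the connection $\tilde\omega$ is that of the proper diagonal frame in \cite{KS}.

\subsection{Taub--NUT and Taub--Bolt Solutions}
These metrics are
\begin{equation}
ds^2=V\xi^2+\frac{dr^2}{V}+(r^2-N^2)(d\theta^2+\sin^2\theta\,d\phi^2),\qquad V=\frac{r^2-2Mr+N^2}{r^2-N^2},
\end{equation}
with $\xi=d\tau+2N\cos\theta\,d\phi$ and $\beta=8\pi N$. The Taub--NUT solution has $M=N$ and the Taub--bolt solution has $M=5N/4$. We take $\bar g=\xi^2+d\mathbf{X}^2$, where $\mathbf{X}$ are Cartesian coordinates built from $(r,\theta,\phi)$, and define $\bar\nabla$ by declaring $\xi$ and $d\mathbf{X}$ parallel. The metric $\bar g$ is curved, but $\bar\nabla$ is flat. Its torsion is $d\xi=\mathcal{O}(r^{-2})$ and has no vectorial part, so \eqref{model} holds with $q=1$. The counterterm is $\Kag_{\tilde\omega}=2/\sqrt{r^2-N^2}$, and
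\begin{equation}\label{nutaction}
\sqrt{\gamma_r}\,n_a\tilde T^a=\left[r-M+rV-2\sqrt{r^2-2Mr+N^2}\right]\sin\theta\;\longrightarrow\;-M\sin\theta .
\end{equation}
The action is again $\beta M/2$, that is, $4\pi N^2$ and $5\pi N^2$ respectively. These are the values obtained with intrinsic counterterms \cite{EJM,Mann}.

\section{Uniqueness of the Renormalized Action\label{secuniq}}

\subsection{Two Connections on One Boundary}
Let $\omega$ and $\omega'$ be two connections. They define a derivative on endomorphisms $u$ of the (complexified) tangent bundle,
\begin{equation}\label{Ddef}
\Dag_\mu u=\nabla'_\mu\circ u-u\circ\nabla_\mu=\nablabol_\mu u+K'_\mu u-uK_\mu .
\end{equation}
The difference of the two connections is the derivative of the identity, $K'-K=\Dag\mathbf{1}$. It is therefore also the derivative of $u=\mathbf{1}-P$ for any $P$ with $\Dag P=0$. Antisymmetrizing and contracting the equation $K'-K=\Dag u$, we find
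\begin{equation}\label{key}
T'^a-T^a=\nablabol_bu^{[ab]}+(K'_bu-uK_b)^{[ab]} .
\end{equation}
This identity is exact, and $P$ need not be a rotation, or even invertible. We are free to choose $P$ so as to make $u$ as small as possible.

Consider a closed two-sided hypersurface $B$. By antisymmetry, only the values of $b$ tangent to $B$ contribute to the normal component of \eqref{key}. It is thus enough that the connections be given along $B$, and that $\Dag P=0$ along $B$. The vector $W^b=n_au^{[ab]}$ is tangent to $B$, and its intrinsic divergence is $n_a\nablabol_bu^{[ab]}$ because the extrinsic curvature is symmetric. Hence
\begin{equation}\label{stokes}
\oint_Bn_a\nablabol_bu^{[ab]}=0 .
\end{equation}

The operator $\Dag^\dagger\Dag$ on $B$ is elliptic and self-adjoint. Let $L^{-2}$ be its smallest non-zero eigenvalue, and choose $P$ to be the orthogonal projection of $\mathbf{1}$ onto its kernel, which may be zero. Writing $\|\cdot\|$ for the $L^2(B)$ norm, we have
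\begin{equation}\label{poincare}
\|u\|\le L\|\Dag u\|=L\|K'-K\| .
\end{equation}
We now integrate the normal component of \eqref{key} and use \eqref{stokes}, \eqref{poincare} and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{onebound}
\left|\oint_Bn_a(T'^a-T^a)\right|\le\sqrt{D-1}\;L\,\|K'-K\|\left(\|K\|+\|K'\|\right).
\end{equation}

\subsection{Limit of a Large Boundary}
So far we have not used flatness. Its role is to guarantee that $L\le Cr$ on $B_r$.

If $\nabla_rX=0$, then $\partial_r|X|^2=-\langle X,(K_r+K_r^\dagger)X\rangle$. By \eqref{tame} and Gr\"onwall's inequality, radial parallel transport from $B_{r_0}$ to $B_r$ and its inverse are bounded uniformly in $r$. The same holds for $\nabla'$, and hence for $\Dag$. Since both connections are flat, so is $\Dag$, and radial transport commutes with the tangential derivatives $\Dag_i$. It therefore identifies the bundle of endomorphisms over every $B_r$, together with its connection, with one fixed bundle with connection over $\Nag$. The fibre norms are uniformly equivalent under this identification.

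On the fixed bundle, the spectral gap provides for every section $v$ a parallel section $P$ with
\begin{equation}
\int_\Nag|v-P|^2\le C\int_\Nag\gamma_\Nag^{ij}\langle\Dag_iv,\Dag_jv\rangle .
\end{equation}
The first condition in \eqref{end} says that $\gamma_\Nag^{-1}\le Cr^2\gamma_r^{-1}$. The second allows us to replace the measure of $\Nag$ by that of $B_r$ on both sides, the factors $r^{m-1}$ cancelling. Thus
\begin{equation}
\oint_{B_r}|v-P|^2\le Cr^2\oint_{B_r}|\Dag v|^2,
\end{equation}
which is the bound $L\le Cr$. Inserting it into \eqref{onebound} gives \eqref{introest}. Averaging \eqref{introest} over $r$, and using the coarea formula with $|dr|\le C$, we obtain
\begin{equation}
\frac1R\int_R^{2R}|\Sag_r(\omega')-\Sag_r(\omega)|\,dr\le C\int_{R<r<2R}\left(|K|^2+|K'|^2\right).
\end{equation}
Together with \eqref{conv}, this proves our main result.

\begin{theorem}\label{thmmain}
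On an end satisfying \eqref{end}, any two flat connections satisfying \eqref{tame} obey
\begin{equation}\label{mainest}
|\Sag_r(\omega')-\Sag_r(\omega)|\le C\,r\oint_{B_r}\left(|K|^2+|K'|^2\right),
\end{equation}
with $C$ independent of $r$. If the renormalized action exists for one admissible connection, it exists for all of them and has the same value. It exists, in particular, if one admissible connection has $K$ square integrable near infinity. If $|K|$ and $|K'|$ are $o(r^{-m/2})$, then $\Sag_r(\omega')-\Sag_r(\omega)\to0$ without averaging.
\end{theorem}

By Section~\ref{secex}, every admissible connection on the Schwarzschild, Kerr, Taub--NUT or Taub--bolt solution has the action $\beta M/2$. This includes the complex canonical frame of \cite{KS}, which is the diagonal frame rotated in the $\tau$--$r$ plane by an angle with $\sin\alpha=iM/(rf)$, and so has $K=\mathcal{O}(r^{-2})$. Since metricity was not assumed, the metric, symmetric and general teleparallel theories all give the same action \eqref{ren} on admissible connections. The action computed from \eqref{adm-type} is also independent of the model $(\bar g,\bar\nabla)$, because square integrability of the torsion does not refer to a model.

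\subsection{Background Subtraction}
The agreement with Gibbons and Hawking is not special to our examples. Suppose that each large $B_r$ is isometrically embedded as a two-sided hypersurface in a flat manifold, with extrinsic curvature $\Kag^0_{ij}$. The flat manifold may depend on $r$, as it does through the period of $\tau$ in \cite{GH}. We only require that its holonomy along $B_r$, a representation $\pi_1(\Nag)\to O(D)$, be independent of $r$ up to conjugation.

By matching tangent vectors and normals, we transfer the Levi-Civita connection of the background to a real flat metric connection $\omega'$ on $T\Eag|_{B_r}$. The intrinsic geometries agree, so the Gauss--Weingarten equations give
\begin{equation}
\Kag_{\omega'}=\gamma^{ij}\Kag^0_{ij},\qquad |K'|^2=2\,|\Kag_{ij}-\Kag^0_{ij}|^2 .
\end{equation}
By \eqref{counter}, $\Sag_r(\omega')$ is exactly the background-subtracted action $\Sag^{\rm GH}_r$. Flat orthogonal bundles with conjugate holonomy are isometrically isomorphic, and this isomorphism replaces radial transport by $\omega'$ in the proof of $L\le Cr$. Therefore
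\begin{equation}
|\Sag_r(\omega)-\Sag_r^{\rm GH}|\le C\,r\oint_{B_r}\left(|K|^2+|\Kag_{ij}-\Kag^0_{ij}|^2\right).
\end{equation}
Every admissible connection thus reproduces background subtraction whenever such embeddings exist with $|\Kag_{ij}-\Kag^0_{ij}|=o(r^{-m/2})$.

\subsection{Vacuum Solutions without an Asymptotic Model}
On shell, the field equations can take over the role of \eqref{end}. Let $\Eag$ be any complete, connected, non-compact Ricci-flat manifold. Let $E_a$ and $E'_a$ be real orthonormal frames defined outside a compact set, and let $\omega$ and $\omega'$ be the connections for which they are parallel. Assume that $K$ and $K'$ are square integrable.

By \eqref{identity}, the vector $v^a=T'^a-T^a$ has integrable divergence, so its flux $I$ through infinity is well defined. Take compactly supported Lipschitz functions $0\le\chi_j\le1$ which equal $1$ on any given compact set for large $j$. The divergence theorem and dominated convergence give
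\begin{equation}\label{flux}
I=-\lim_{j\to\infty}\int_\Eag v^a\partial_a\chi_j .
\end{equation}
If $\Eag$ has no positive Green function, every compact set has zero capacity \cite{Grig}. We can then choose $\int|d\chi_j|^2\to0$, and $I=0$ because $v$ is square integrable.

Otherwise, let $G$ be the minimal positive Green function with a fixed pole. We use three known facts. On a complete non-compact manifold of non-negative Ricci curvature the volume is infinite \cite{Yau}, and $G$, when it exists, tends to zero at infinity \cite{LY}. Moreover, whenever $G$ exists, every compactly supported smooth function $\varphi$ satisfies the Hardy inequality \cite{LW}
\begin{equation}\label{hardy}
\int_\Eag\varphi^2|d\log G|^2\le4\int_\Eag|d\varphi|^2 .
\end{equation}

Relative to the two frames, $\Dag$ acts by ordinary differentiation of components, and $\mathbf{1}$ has the components $\Lambda_{ab}=g(E'_a,E_b)$. Thus $d\Lambda_{ab}$ is square integrable. Extend each $\Lambda_{ab}$ to a smooth function on $\Eag$, and project $d\Lambda_{ab}$ orthogonally onto the $L^2$ closure of the differentials of compactly supported functions. By \eqref{hardy} and the Poincar\'e inequality on bounded domains, an approximating sequence of such functions converges locally in $L^2$. The projection is therefore $du_{ab}$ for a function $u_{ab}$ which still satisfies \eqref{hardy}.

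The remainder $P_{ab}=\Lambda_{ab}-u_{ab}$ is harmonic and has finite energy. For a cutoff $\zeta$, Bochner's formula gives
\begin{equation}
\int_\Eag\zeta^2|\nablabol dP_{ab}|^2\le4\int_\Eag|d\zeta|^2|dP_{ab}|^2 .
\end{equation}
By completeness we may let $\zeta\to1$ with $\sup|d\zeta|\to0$. So $dP_{ab}$ is parallel, and it vanishes because the volume is infinite. Hence $\Dag P=0$, and \eqref{key} holds outside a compact set.

Now choose $\chi_j=\chi(j+\log G)$, where $\chi$ is a smooth step from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. These functions have compact support because $G\to0$, and the supports $U_j$ of $d\chi_j$ leave every compact set. The first term of \eqref{key} drops out of \eqref{flux} after an integration by parts, since the Hessian of $\chi_j$ is symmetric. The second contributes at most
\begin{equation}
C\left(\int_\Eag|u|^2|d\log G|^2\right)^{1/2}\left(\int_{U_j}\left(|K|^2+|K'|^2\right)\right)^{1/2}\longrightarrow0 .
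\end{equation}
Thus $I=0$ in this case too, and we have the following result.

\begin{theorem}\label{thmvac}
On a complete, connected, non-compact Ricci-flat manifold, all real orthonormal frames that are defined outside a compact set and have square-integrable torsion give the same finite quasilocal action.
\end{theorem}

\section{Critical Fall-off\label{seccrit}}
We now show that the fall-off in Theorem~\ref{thmmain} is optimal already for the Schwarzschild solution. Let $\mathbf{x}$ be the unit position vector on $S^2$. The proper connection has the parallel tetrad
\begin{equation}\label{cart}
\tilde h^{\hat0}=f\,d\tau,\qquad \tilde h^{i}=f^{-1}x^i\,dr+r\,dx^i,\qquad i=1,2,3,
\end{equation}
to which we refer all components in this section. Rotating this tetrad by $\Lambda=e^\lambda$, with $\lambda$ real and antisymmetric, gives a real flat metric connection $\omega$ with
\begin{equation}
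K-\tilde K=\Lambda\,d\Lambda^{-1}=-d\lambda-\tfrac12[\lambda,d\lambda]+\mathcal{O}(|\lambda|^2|d\lambda|).
\end{equation}
We have $d\lambda=\nablabol\lambda+[\tilde K,\lambda]$ and $\tilde K=\mathcal{O}(r^{-2})$. By \eqref{stokes}, the linear term therefore changes the action only by $\mathcal{O}(\sup_{B_r}|\lambda|)$. If $\lambda\to0$ and $|\lambda||d\lambda|=\mathcal{O}(r^{-2})$, it follows that
\begin{equation}\label{second}
\Sag_r(\omega)=\frac{\beta M}{2}+\frac1{2\kappa}\oint_{B_r}n_a[\lambda,\partial_b\lambda]^{ab}+o(1),
\end{equation}
where $\partial_b$ is the derivative along the frame vector.

Let us take
\begin{equation}\label{bc}
\lambda^{\hat0i}=r^{-1/2}\,b^i,\qquad\lambda^{ij}=r^{-1/2}\,\epsilon^{ijk}c^k,
\end{equation}
with arbitrary smooth maps $\mathbf{b},\mathbf{c}:S^2\to\mathbb{R}^3$. The torsion is then $\mathcal{O}(r^{-3/2})$. Writing $\boldsymbol\partial$ for the gradient on the unit sphere and multiplying out the commutator, we find
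\begin{equation}\label{anomaly}
\Sag(\omega)=\frac{\beta M}{2}-\frac{\beta}{2\kappa}\left[Q(\mathbf{b})+Q(\mathbf{c})\right],\qquad
Q(\mathbf{b})=\oint_{S^2}\mathbf{x}\cdot\left[\mathbf{b}\,(\boldsymbol\partial\cdot\mathbf{b})-(\mathbf{b}\cdot\boldsymbol\partial)\mathbf{b}\right].
\end{equation}
Decompose $\mathbf{b}=\sigma\mathbf{x}+\mathbf{w}$, with $\mathbf{w}$ tangent to the sphere. Then $\boldsymbol\partial\cdot\mathbf{b}=2\sigma+\boldsymbol\partial\cdot\mathbf{w}$ and $\mathbf{x}\cdot(\mathbf{b}\cdot\boldsymbol\partial)\mathbf{b}=\mathbf{w}\cdot\boldsymbol\partial\sigma-|\mathbf{w}|^2$. An integration by parts gives
\begin{equation}\label{Q}
Q(\mathbf{b})=\oint_{S^2}\left(2\sigma^2-|\boldsymbol\partial\sigma|^2+|\mathbf{w}-\boldsymbol\partial\sigma|^2\right).
\end{equation}
For $\mathbf{b}=\alpha_0\mathbf{x}$ and $\mathbf{c}=0$ we recover the value $\beta(M-\alpha_0^2)/2$ found in \cite{KS}. Real radial boosts thus lower the action. If instead $\sigma$ is a spherical harmonic of degree $l\ge2$ and $\mathbf{w}=\boldsymbol\partial\sigma$, then $Q=[2-l(l+1)]\oint\sigma^2<0$, and the action is raised. Rescaling $\mathbf{b}$ produces any real value.

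We can also exclude intermediate rates. Let $\Phi(r)$ be non-increasing with $\Phi\ge C^{-1}r^{-2}$, and suppose that $\Phi$ is not $o(r^{-3/2})$. There are then radii $R_{j+1}>4R_j$ with $\Phi(R_j)\ge C^{-1}R_j^{-3/2}$. Take a smooth function $\eta$ supported in $(1/4,1)$ with $\eta(1/2)=1$, and put
\begin{equation}
\lambda^{\hat0i}=\alpha(r)x^i,\qquad\lambda^{ij}=0,\qquad\alpha(r)=\sum_j\sqrt{M/R_j}\;\eta(r/R_j).
\end{equation}
On the $j$-th bump $|K-\tilde K|\le CR_j^{-3/2}\le C\Phi(r)$, so the torsion is $\mathcal{O}(\Phi)$. Equation \eqref{second} gives $\Sag_r=\beta(M-r\alpha^2)/2+o(1)$. This tends to $\beta M/4$ along $r=R_j/2$ and to $\beta M/2$ along $r=R_j$. Combining these examples with Theorem~\ref{thmmain}, we obtain a complete answer.

\begin{theorem}\label{thmsharp}
Consider the Euclidean Schwarzschild solution, and let $\Phi\ge C^{-1}r^{-2}$ be non-increasing. Then $\Sag_r(\omega)\to\beta M/2$ for every real flat metric connection with torsion $\mathcal{O}(\Phi)$ if and only if $\Phi=o(r^{-3/2})$. Among such connections with torsion $\mathcal{O}(r^{-3/2})$, the action takes every real value.
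\end{theorem}

The torsion of \eqref{bc} belongs to $L^p$ near infinity for every $p>2$, so square integrability cannot be replaced by any such condition, in Theorem~\ref{thmmain} or in Theorem~\ref{thmvac}. The exponent $m/2$ is also optimal for every integer $m\ge3$. On flat $S^1\times\mathbb{R}^m$, a radial boost gives $\Kag-\Kag_\omega=(m-1)(1-\cos\alpha)/r$, and $\alpha=\alpha_0r^{1-m/2}$ shifts the action by a non-zero constant.

It is essential that the condition is imposed on the torsion and not only on $\Lambda$. Replace $r^{-1/2}$ by $r^{-1}$ in \eqref{bc}, and take $\mathbf{b}=\mathbf{w}\cos\vartheta$ and $\mathbf{c}=\mathbf{x}\times\mathbf{w}\sin\vartheta$, where $\vartheta=2\pi\tau/\beta$ and $\mathbf{w}$ is a tangent field on $S^2$. Only the $\tau$-derivative survives in \eqref{second}, and
\begin{equation}
\Sag(\omega)-\frac{\beta M}{2}=\frac1{2\kappa}\int_0^\beta d\tau\oint_{S^2}\mathbf{x}\cdot(\mathbf{b}\times\partial_\tau\mathbf{c}-\partial_\tau\mathbf{b}\times\mathbf{c})=\frac18\oint_{S^2}|\mathbf{w}|^2 .
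\end{equation}
The residual symmetries $\Lambda=1+\mathcal{O}(1/r)$ of \cite{KS} must therefore be understood to include a condition on the derivatives of $\Lambda$.

\section{Bulk Action and Singularities of the Frame\label{secbulk}}
We now ask whether the bulk action is unique as well. In this section $D=4$, the metric is a smooth vacuum solution, and all connections are real and metric.

\subsection{Contribution of a Singular Surface}
Suppose that $\omega$ is smooth except on a closed surface $Z$. Let $(\rho,\vartheta)$ be geodesic polar coordinates in the normal planes, and assume that near $Z$
\begin{equation}\label{defect}
K=J\,d\vartheta+\mathcal{O}(1),
\end{equation}
where $J$ is an antisymmetric endomorphism that is smooth across $Z$. The scalar $T$ is a contraction of $[K_\mu,K_\nu]$, so it has no $\rho^{-2}$ term and is integrable. On a thin tube around $Z$, the component of $T^a$ along $e_\rho$ is $g(e_\rho,Je_\vartheta)/\rho+\mathcal{O}(1)$. The number $g(e_\rho,Je_\vartheta)$ is independent of $\vartheta$ at $\rho=0$, by antisymmetry. Integrating \eqref{identity} outside the tube and shrinking the tube, we obtain
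\begin{equation}\label{bulk}
\frac1{2\kappa}\int_{\Eag_r}T=\Sag_r(\omega)+\frac14\int_Zg(e_\rho,Je_\vartheta).
\end{equation}

For the Schwarzschild solution, let $Z$ be the horizon, so that $\vartheta=2\pi\tau/\beta$. Let $\varepsilon$ be the smooth generator of rotations in the $\tau$--$r$ plane, with $\varepsilon e_\vartheta=e_\rho$ and $\varepsilon e_\rho=-e_\vartheta$. If $E_a$ is the frame dual to \eqref{cart}, then
\begin{equation}\label{F}
F_a=e^{\vartheta\varepsilon}E_a
\end{equation}
is smooth on all of $\Eag$. Indeed, the rotation replaces the polar vectors $e_\rho,e_\vartheta$ by the Cartesian vectors $e_x=\cos\vartheta\,e_\rho-\sin\vartheta\,e_\vartheta$ and $e_y=\sin\vartheta\,e_\rho+\cos\vartheta\,e_\vartheta$. In particular, $F_{\hat0}=e_y$ and $x^iF_i=e_x$.

Let $U$ rotate the plane of $F_{\hat1},F_{\hat2}$ by an angle $\psi(r)$, which is a constant $\psi_0$ near the horizon and vanishes at large $r$. Put
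\begin{equation}
J=U\varepsilon U^{-1},\qquad E'_a=e^{-\vartheta J}F_a .
\end{equation}
Since $e^{2\pi J}=1$, the frame $E'_a$ is single valued away from the horizon, and it coincides with $E_a$ at large $r$. Its connection satisfies \eqref{defect} with
\begin{equation}
g(e_\rho,Je_\vartheta)=g(e_x,Ue_x)=\cos\psi_0+(1-\cos\psi_0)\cos^2\theta .
\end{equation}
One quarter of the horizon area is $\beta M/2$, so \eqref{bulk} gives
\begin{equation}\label{bulkvalues}
\frac1{2\kappa}\int_\Eag T=\frac{2+\cos\psi_0}{3}\,\beta M .
\end{equation}
For $\psi_0=0$ this is the value $\beta M$ of \cite{KP,KS}, while for $\psi_0=2\pi/3$ it is the Gibbons--Hawking value. All these frames are real, are singular only on the horizon, and are identical outside a compact set. No fall-off condition can distinguish between them.

\subsection{Least Area of the Singular Set}
Although the contribution of the singularity can be made to vanish, the singularity itself cannot be removed. We show this for the whole Kerr family, including $a=0$. Let $\omega$ be admissible and smooth on $\Eag\setminus Z$, where $Z$ is any compact set. Let $\Pi:\mathbb{R}^2\times S^2\to S^2$ be the projection onto $(\theta,\tilde\phi)$. Each fibre of $\Pi$ is a plane which meets $B_r$ in a thermal circle.

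The manifold $\mathbb{R}^2\times S^2$ has a global orthonormal frame, for which we take \eqref{F} when $a=0$. In this frame a connection is an $\mathfrak{so}(4)$-valued one-form, and we can compute its holonomy in $\mathrm{Spin}(4)$. By flatness, the conjugacy class of the holonomy is the same for all sufficiently distant thermal circles. Denote it by $H$ for $\omega$ and by $\tilde H$ for the proper connection.

The class $\tilde H$ is not the identity. For $a\neq0$ it projects to a rotation by $\beta\Omega$, and $0<|\beta\Omega|<2\pi$ by \eqref{period}. For $a=0$ the parallel frame makes one full turn relative to \eqref{F}, so $\tilde H=-1$. The latter is the familiar antiperiodicity of spinors on the Euclidean Schwarzschild solution \cite{Witten}.

In a bi-invariant metric, the distance between two holonomies around the same loop is at most a constant times the integral of $|K-\tilde K|$ along it. The speed of a thermal circle, parametrized by $\tau$, is at most $Cr$. Averaging over the circles in $B_r$ and using the Cauchy--Schwarz inequality, we get
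\begin{equation}
\mathrm{dist}(H,\tilde H)\le\frac Cr\oint_{B_r}|K-\tilde K|\le C\left(\oint_{B_r}|K-\tilde K|^2\right)^{1/2}.
\end{equation}
By \eqref{adm} the right-hand side tends to zero along a sequence of radii, so $H=\tilde H\ne1$. If some fibre of $\Pi$ missed $Z$, then $\omega$ would be flat on a disc bounded by a distant thermal circle, and $H$ would be trivial. Therefore
\begin{equation}\label{onto}
\Pi(Z)=S^2 .
\end{equation}

To turn this into a bound on the area, we use a calibration \cite{HL}. The horizon has area $A=4\pi(r_+^2-a^2)$. Writing $\Sigma_+=r_+^2-a^2\cos^2\theta$, the pullback of its area form by $\Pi$ is
\begin{equation}
\varpi=(r_+^2-a^2)\sin\theta\,d\theta\wedge d\tilde\phi
=\frac1\Sigma\,h^{\hat2}\wedge\left(\Sigma_+h^{\hat3}-\frac{a\sin\theta\,(r^2-r_+^2)}{\sqrt\Delta}\,h^{\hat0}\right).
\end{equation}
Let $\nu$ be the largest value of $\varpi$ on an orthonormal pair of vectors. Using $\Sigma-\Sigma_+=r^2-r_+^2$ and $\Delta=(r-r_+)(r-r_-)$, we find
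\begin{equation}
1-\nu^2=\frac{r^2-r_+^2}{\Sigma^2}\left[\Sigma+\Sigma_+-a^2\sin^2\theta\,\frac{r+r_+}{r-r_-}\right].
\end{equation}
Since $r_-\le0$, the last fraction is at most $2$. Since $r\ge r_+>|a|$, both $\Sigma$ and $\Sigma_+$ exceed $a^2\sin^2\theta$. Thus $\nu\le1$, with equality only on the horizon.

If $Z$ is a finite union of submanifolds of dimension at most two, the area formula for $\Pi|_Z$ and \eqref{onto} now give $A\le\int_Z\nu\le\mathrm{Area}(Z)$. Equality requires the part of $Z$ off the horizon to have zero area. The proper connection is smooth away from the horizon, and so it attains the bound. We have proved the following.

\begin{theorem}\label{thmarea}
On the Euclidean Kerr solution with $M>0$, no admissible real metric connection is smooth everywhere. If such a connection is smooth outside a compact set $Z$ which is a finite union of submanifolds of dimension at most two, then
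\begin{equation}
\mathrm{Area}(Z)\ge A .
\end{equation}
The bound is attained, and equality holds only if $Z$ is the horizon up to a set of zero area.
\end{theorem}

The equality $H=\tilde H$ has one more consequence. For $a\neq0$, no real tetrad that is single valued near infinity is admissible with vanishing spin connection. In the pure-tetrad formulation it has to be twisted by a constant rotation around the thermal circle. This is why it was necessary to allow holonomy in Theorem~\ref{thmmain}.

\section{Discussion and Conclusions}
We have shown that teleparallel renormalization assigns a single action to a metric, provided that the flat connection is admissible. The uniqueness proposed in \cite{KS} for the Schwarzschild solution thus holds off shell, in any dimension, and for connections with arbitrary dependence on the coordinates and arbitrary holonomy. The reason is the identity \eqref{key}, which splits the difference of two boundary terms into an exact part and a part that flatness makes quadratic in the contortion. The proper frame, the canonical frame and background subtraction agree because each of them supplies a flat connection with sufficiently small contortion on the boundary.

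The fall-off that matters is the one at which a Lagrangian quadratic in the torsion becomes integrable. For four-dimensional black holes this is $r^{-3/2}$, which is slower than the Newtonian rate $r^{-2}$. At this critical rate uniqueness fails completely, and \eqref{anomaly} gives the shift for every stationary rotation of the form \eqref{bc}.

The bulk action behaves differently. For the real frames of Section~\ref{secbulk}, its difference from the quasilocal action is a local term on a surface where the metric is smooth and the frame is singular. By \eqref{bulkvalues} this term depends on the frame, so it cannot be regarded as an invariant contribution of the black hole interior. What is invariant is the least area of the singular set. For the Kerr family, Theorem~\ref{thmarea} identifies one quarter of it with the Bekenstein--Hawking entropy.

Several questions remain open. We have not treated asymptotically anti-de Sitter spaces or the Lorentzian action on the Wheeler--DeWitt patch. Theorem~\ref{thmvac} assumes trivial holonomy, and we do not know whether this assumption can be removed without some control of the end such as \eqref{end}. It would also be interesting to know for which other black holes the least area of the singular set reproduces the entropy.

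\end{document}
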